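\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}

\title[Generic singularities of Schubert varieties]{Generic Singularities of Schubert Varieties for the Symplectic and Odd Orthogonal Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

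\begin{abstract}
We classify, in characteristic zero, the generic singularities of all Schubert varieties in all flag varieties of $\Sp_{2n}$ and $\SO_{2n+1}$. Each is the cone over a smooth projective variety from an explicit list, and every member of the list occurs. This gives the multiplicity and the Hilbert function at every generic singular point.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple group with a maximal torus $T$, a Borel subgroup $B\supset T$ and Weyl group $W$. The $T$-fixed points $e^w$ of $G/B$ are indexed by $w\in W$, and the Schubert variety $X_w$ is the closure of $Be^w$. Its singular locus is a union of smaller Schubert varieties. If $X_v$ is an irreducible component of that locus, then near $e^v$ the variety $X_w$ is the product of an affine space and an isolated singularity, called a \emph{generic singularity} of $X_w$.

Ghorpade and Raghavan \cite{GR} single out three problems about Schubert varieties in an arbitrary $G/P$: to find the singular points, the multiplicities, and the Hilbert functions. They determine the Hilbert functions in the Grassmannian of maximal isotropic subspaces of a symplectic space. Such formulas are also known in maximal orthogonal Grassmannians \cite{RU}, and there are multiplicity formulas for covexillary Schubert varieties \cite{LY,AIJK}. All these results concern special Schubert varieties. For an arbitrary one, the first task is to understand its generic singularities.

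For $\mathrm{SL}_n$ this was done in 2001. The components of the singular locus were found in \cite{BW,Co,KLR,Ma1}. Cortez \cite{Co} and Manivel \cite{Ma2} showed that each generic singularity is a cone of matrices of rank at most one or a quadratic cone. For other groups the closest earlier work is that of Brion and Polo \cite{BP}, who treat Schubert varieties in minuscule and cominuscule Grassmannians. There are tests for smoothness and rational smoothness \cite{Ku,CK1,CK2,GG}, but they do not identify the singularity. Recently Dou \cite{Dou} showed that, in all types, torsion in local class groups is detected at generic singular points, and found Veronese cones to be its source in the symplectic case. To our knowledge, the generic singularities for $\Sp_{2n}$ and $\SO_{2n+1}$ have not been classified.

In this paper we classify them; see Theorem~\ref{tmain}. There are three families for $\Sp_{2n}$ and four for $\SO_{2n+1}$. All are cones over smooth projective varieties, but for each group one family consists mostly of varieties that are not homogeneous. The exceptional groups and positive characteristic are not treated.

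The proof does not begin by locating the singular locus. In Section~\ref{sred} we attach to a generic singularity a graph, whose vertices are its $T$-stable curves and whose edges are of two kinds, lines and conics. We then determine how the tangent space changes along an edge. Tangent spaces along $T$-stable curves were first used in this subject by Peterson and by Carrell and Kuttler \cite{CK1}, and the resulting structure is a connection in the sense of Guillemin and Zara \cite{GZ}. With two root lengths the weights permit changes that no cone could have, and the main point is to exclude these. Section~\ref{scomb} classifies the graphs. Section~\ref{sproof} recovers the singularity from its graph by comparing Hilbert series and using a rigidity argument. Section~\ref{sint} realizes every member of the list, mostly by rank conditions on matrices.

\section{The Theorem}\label{sthm}

The ground field $k$ is algebraically closed of characteristic zero, and $G$ is $\Sp_{2n}$ or $\SO_{2n+1}$. The map $G/B\to G/P$ is a locally trivial fibration with smooth fibre, and it pulls Schubert varieties back to Schubert varieties. So it is enough to work in $G/B$.

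For $v\le w$ let $B^-$ be the opposite Borel subgroup and put
\[
Y=X_w\cap B^-e^v,\qquad R=k[Y],\qquad d=\dim Y=\ell(w)-\ell(v).
\]
An open neighbourhood of $e^v$ in $X_w$ is isomorphic to $Y\times\A^{\ell(v)}$ \cite[Lemma~A4]{KL}. Hence $Y$ is irreducible and has rational singularities \cite[\S3.4]{BK}. Moreover, $X_v$ is a component of the singular locus of $X_w$ exactly when $e^v$ is the one and only singular point of $Y$.

Let $Q^q\subset\PP^{q+1}$ be a smooth quadric. Consider the following varieties.
\begin{enumerate}
\item[(I)] $\PP^p\times\PP^q$ with $p,q\ge1$, in the Segre embedding.
\item[(II)] $\PP^p\times Q^q$ with $p\ge0$, $q\ge2$, in the Segre embedding.
\item[(III)] The Grassmannian $\Gr(2,q)$ with $q\ge5$, in the Pl\"ucker embedding.
\item[(IV)] The scroll $\PP(\OO(2)\oplus\OO(1)^{q})$ over $\PP^p$, with $p\ge1$, $q\ge0$.
\item[(V)] The scroll $\PP(\OO(2)^{p}\oplus\OO(1)^{q})$ over $\PP^1$, with $p\ge1$, $q\ge0$.
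\end{enumerate}
The homogeneous coordinate ring of a scroll is generated by the monomials $x_ix_jy_l$ for each summand $\OO(2)$ and $x_iy_l$ for each summand $\OO(1)$. Here the $x_i$ are the coordinates of the base, and $l$ numbers the summands.

\begin{theorem}\label{tmain}
Suppose that $X_v$ is an irreducible component of the singular locus of $X_w$. Then $Y$ is isomorphic to the affine cone over a variety $Z$, where
\begin{enumerate}
\item for $G=\Sp_{2n}$, $Z$ is of type {\rm(I)}, {\rm(II)} with $q$ even, or {\rm(IV)};
\item for $G=\SO_{2n+1}$, $Z$ is of type {\rm(I)}, {\rm(II)}, {\rm(III)} or {\rm(V)}.
\end{enumerate}
In both cases, every variety listed occurs for suitable $n$, $v$ and $w$.
\end{theorem}

The proof also shows how to read off $Z$ from the Bruhat order on the cosets through $v$ of the dihedral reflection subgroups. We note a consequence.

\begin{corollary}
Under the same hypothesis, the tangent cone to $X_w$ at $e^v$ is isomorphic to $Y\times\A^{\ell(v)}$. In particular it is reduced, normal and Cohen--Macaulay. Its Hilbert series is $(1-t)^{-\ell(v)}\sum_m h(m)t^m$, and $h(m)$ and the multiplicity are as follows.
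\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c}
Z&h(m)&\text{\rm multiplicity}\\ \hline
{\rm(I)}&\binom{m+p}{p}\binom{m+q}{q}&\binom{p+q}{p}\\
{\rm(II)}&\binom{m+p}{p}\bigl[\binom{m+q+1}{q+1}-\binom{m+q-1}{q+1}\bigr]&2\binom{p+q}{p}\\
{\rm(III)}&\frac1{m+1}\binom{m+q-2}{m}\binom{m+q-1}{m}&\frac1{q-1}\binom{2q-4}{q-2}\\
{\rm(IV)}&\sum_{j=0}^m\binom{j+q-1}{j}\binom{2m-j+p}{p}&\sum_{j=0}^p\binom{p+q}{j}\\
{\rm(V)}&\binom{m+p+q}{p+q}+(2p+q-1)\binom{m+p+q-1}{p+q}&2p+q
\end{array}
\]
\end{corollary}

\begin{proof}
A cone is its own tangent cone. The table gives the Hilbert function and the degree of $Z$, with the convention $\binom{-1}{0}=1$.
\end{proof}

\section{Reduction to combinatorics}\label{sred}

Until the end of Section~\ref{sproof}, the pair $v,w$ is as in Theorem~\ref{tmain}.

By a \emph{letter} we mean one of the vectors $\pm e_1,\dots,\pm e_n$, or, when $G=\SO_{2n+1}$, the zero vector. Each root is a sum of two letters, uniquely up to order. The long roots of $\Sp_{2n}$ are the $2a$, and the short roots of $\SO_{2n+1}$ are the $a+0$.

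Let $\Delta$ be the set of positive roots $\al$ such that $v^{-1}\al$ is positive. The cell $B^-e^v$ is an affine space $\A^\Delta$ with origin $e^v$. Its coordinates $z_\al$ are $T$-eigenfunctions, and we say that $z_\al$ has weight $\al$. Only finitely many monomials have any given weight. Since no two elements of $\Delta$ are proportional, the $T$-stable curves in $\A^\Delta$ are the coordinate axes $L_\al$. Put
\[
\Psi=\{\al\in\Delta: L_\al\subset Y\}=\{\al\in\Delta: s_\al v\le w\}.
\]

\subsection{Lines and conics}
For a plane $\Pi$ spanned by roots, let $Y^\Pi$ be the subset of $Y$ where $z_\ga=0$ for all $\ga\notin\Pi$.

\begin{lemma}\label{lplane}
Distinct irreducible components of $Y^\Pi$ meet only at $0$. Each component $F$ is of one of two kinds.
\begin{enumerate}
\item[(a)] The $z_\ga$ with $L_\ga\subset F$ map $F$ isomorphically onto an affine space.
\item[(b)] $\Delta\cap\Pi=\{\al,\mu,\be\}$, where $\al,\be$ are orthogonal long roots and $\mu=(\al+\be)/2$. The equation of $F$ is $z_\al z_\be=cz_\mu^2$ with $c\ne0$, and $\mu\notin\Psi$.
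\end{enumerate}
\end{lemma}

\begin{proof}
The set $Y^\Pi$ is the fixed locus of a subtorus, so it is smooth away from $0$. The orbit of $e^v$ under the centralizer of this subtorus is a flag variety of rank two, and it meets $X_w$ in a union of Schubert varieties (cf.\ \cite{BB}). So $F$ is the slice of a Schubert variety in rank two. If $F$ is smooth, it projects isomorphically onto its tangent space at $0$ because the weights are positive, and we get (a).

In types $A_1\times A_1$, $A_2$ and $B_2$ there is just one singular Schubert variety. It is a threefold of type $B_2$, singular along a Schubert curve, with a quadratic cone as its slice \cite{Ku,CK1}. In that case $s_\mu v$ is the top element of its dihedral coset. So $\mu\in\Psi$ would give $Y^\Pi=\A^3$, and $F$ would not be a component.
\end{proof}

\begin{definition}
The elements of $\Psi$ are \emph{vertices}. Two vertices $\al,\be$ are joined by a \emph{line} if their axes lie in a common component of kind (a). In case (b) they are joined by a \emph{conic} with \emph{midpoint} $\mu$. An \emph{edge} is a line or a conic. The \emph{step} of an edge $\al\to\be$ is $\de=\be-\al$ for a line and $\de=\mu-\al$ for a conic.

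Let $N(\al)$ be the set of roots $\al+\de$, for all edges leaving $\al$, and let $N[\al]=N(\al)\cup\{\al\}$. Let $\Theta$ be the set of all vertices and midpoints.
\end{definition}

A midpoint is short and is not a vertex. It lies in $N(\al)$ only if $\al$ is long and makes an angle of $45^\circ$ with it. For two vertices, $\be\in N(\al)$ is equivalent to $\al\in N(\be)$.

Let $\al\in\Psi$. Under the identity component of $\ker\al$, the normal space to $L_\al$ in $Y$ at a nonzero point splits into its normal spaces in the $Y^\Pi$ with $\al\in\Pi$. So the $z_\xi$, $\xi\in N[\al]$, are local coordinates on $Y$ along $L_\al\setminus0$, and $|N[\al]|=d$. We obtain an injection
\[
R\longrightarrow k[z_\al^{\pm1}][[z_\xi:\xi\in N(\al)]],
\]
which preserves weights. We call it \emph{expansion at $\al$}. Restriction to the $Y^\Pi$ gives, by Lemma~\ref{lplane}:
\begin{equation}\label{elinear}
\text{if $\ga\notin N[\al]$ and $z_\al^jz_\xi$ occurs in the expansion of $z_\ga$ at $\al$, then $j>0$.}
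\end{equation}

Each edge $\al\to\be$ has a $T$-stable surface $\Sigma\subset Y$. For a conic it is $F$, and for a line it is the $(z_\al,z_\be)$-plane in $F$. Put $t=z_{\al+\de}/z_\al$. The open subsets $\Sigma_\al$ and $\Sigma_\be$, where $z_\al\ne0$ and $z_\be\ne0$, have coordinate rings $k[z_\al^{\pm1},t]$ and $k[z_\be^{\pm1},t^{-1}]$. Every $T$-orbit in $\Sigma_\al$ has $L_\al$ in its closure. So the $z_\xi$, $\xi\in N[\al]$, are local coordinates on $Y$ along all of $\Sigma_\al$.

The second part of the next lemma is a variant of the two-curve smoothness criterion of \cite{CK1}.

\begin{lemma}\label{lconn}
The graph of vertices and edges is connected. If $\al,\be$ are joined by a line, then $N[\al]\ne N[\be]$.
\end{lemma}

\begin{proof}
Order $\Delta$ by the ratio of a general linear form to the height, and let $\ga$ be the largest vertex. At any other vertex $\al$, a term of the expansion of $z_\ga$ writes $\ga$ as a sum of elements of $N(\al)$ plus a multiple of $\al$. So some element of $N(\al)$ exceeds $\al$, and so does the far end of its edge. Thus every vertex is connected to $\ga$.

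Suppose $N[\al]=N[\be]$. Then the same $d$ functions are local coordinates along all of $\Sigma\setminus0$. Each $z_\ga$ is therefore a power series in the $d-2$ of them that vanish on $\Sigma$, with coefficients in $k[\A^2\setminus0]=k[z_\al,z_\be]$. This series has a fixed weight, so it is a polynomial. Hence $Y\cong\A^d$, whereas $Y$ is singular.
\end{proof}

\subsection{Transport along an edge}

\begin{proposition}\label{ptransport}
Let $\al\to\be$ be an edge with step $\de$.
\begin{enumerate}
\item There is a bijection $N(\al)\setminus N[\be]\to N(\be)\setminus N[\al]$ of the form $\ga\mapsto\ga+m\de$, where $m\in\{1,2\}$ depends on $\ga$. The monomial $t^mz_\ga$ occurs in the expansion of $z_{\ga+m\de}$ at $\al$. If $m=2$, then $\ga$ is long and $\de$, $\ga+\de$ are short roots.
\item If $\al$ or $\be$ is long, then $(\al,\be)\ge0$.
\end{enumerate}
\end{proposition}

We say that $\ga$ \emph{moves} to $\ga+m\de$ along the edge, and that the elements of $N[\al]\cap N[\be]$ \emph{stay}.

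\begin{proof}
Let $\Pi$ be the plane of $\al$ and $\be$. Both sets in (1) are disjoint from $\Pi$. For $\ga\in\Delta\setminus\Pi$, write
\[
dz_\ga=\sum_{\xi\in N(\al)\setminus\Pi}c^\al_{\ga\xi}\,dz_\xi
\]
in the restriction to $\Sigma_\al$ of the cotangent bundle of $Y\setminus 0$. Define $c^\be_{\ga\xi}$ likewise on $\Sigma_\be$. Each nonzero coefficient is a scalar multiple of $z_\al^jt^i$, where $\ga-\xi=j\al+i\de$. Call $j$ its degree. We have $i\ge0$ for $c^\al$ and $i\le0$ for a $c^\be$ of degree zero. Also $c^\al_{\ga\xi}z_\xi$ is a term of the expansion of $z_\ga$ at $\al$. Call the edge \emph{regular} if no coefficient, at either end, has negative degree.

\emph{Step 1: assertion (1) holds for regular edges.} The matrices $c^\al$ and $c^\be$ that relate the two bases are mutually inverse. By regularity, so are their parts $\bar c^\al$, $\bar c^\be$ of degree zero. These split into blocks indexed by the strings $\ga+\mathbb Z\de$ outside $\Pi$. Hence each such string meets $N(\al)$ and $N(\be)$ in equally many elements.

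The roots in such a string are consecutive and at most three in number. If there are three, the outer ones are long, and the middle one and $\de$ are short roots. So a string that meets $N(\al)\setminus N(\be)$ does so in a single root $\ga$, and meets $N(\be)\setminus N(\al)$ in a single root $\ga'$. The determinant of its block is $\pm\bar c^\al_{\ga'\ga}$, which is therefore nonzero. This gives (1).

\emph{Step 2: the possible irregular edges.} Suppose $c^\al_{\ga\xi}\ne0$ has degree $j<0$. Then $i\ge1$ by \eqref{elinear}. For a conic we would have $\langle\ga-\xi,\al^\vee\rangle=2j-i\le-3$, which is impossible since $\al$ is long. So the edge is a line, and
\[
\ga+(i-j)\al=\xi+i\be,\qquad i-j>i\ge1 .
\]
These four roots span an irreducible subsystem of rank three, in which $i-j=|\det(\be,\ga,\xi)/\det(\al,\be,\ga)|$. Up to sign, all nonzero determinants of three roots are equal in $A_3$, and they are $1$ or $2$ in $B_3$. In $C_3$ they are $2$, $4$ or $8$; the value $8$ needs three long roots, and two long roots give at least $4$. Hence $i-j=2$ and $i=1$. So $2\al=\be+\xi-\ga$, and the determinant of $\be,\xi,\ga$ is not the smallest possible. The only such triples whose sum is twice a root are
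\begin{align*}
\SO_{2n+1}:\quad&\al=a,&\{\be,\xi,-\ga\}&=\{a+b,\ a+c,\ -b-c\},\\
\Sp_{2n}:\quad&\al=a+b,&\{\be,\xi,-\ga\}&=\{2a,\ b+c,\ b-c\},
\end{align*}
where $a,b,c$ are linearly independent letters. In particular an edge is regular if its ends are both long, or make an obtuse angle, or are orthogonal roots of $\Sp_{2n}$.

\emph{Step 3: assertion (2).} An edge violating (2) is a regular line. Its step has the form $2a+b$ or $2a+b+c$ for $\SO_{2n+1}$, and $3a+b$ for $\Sp_{2n}$. No two roots outside $\Pi$ differ by such a vector. So $N[\al]=N[\be]$ by Step 1, contrary to Lemma~\ref{lconn}.

\emph{Step 4: every edge is regular.} In the situation of Step 2, the monomial $z_\be z_\xi/z_\al^2$ occurs in the expansion of $z_\ga$ at $\al$. Since $\al$ is short, $\xi$ is a vertex, and we may interchange $\be$ and $\xi$. Four cases remain.
\[
\begin{array}{cccc|l}
\al&\be&\xi&\ga&\text{first roots in }\ga+\Pi\\ \hline
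a&a+b&c-b&c-a&c-a\\
a&a+b&c+a&c+b&c-a,\quad c+b,\quad c\\
a+b&2a&b+c&c-b&c-b,\quad c-a\\
a+b&b+c&b-c&-2a&-2a,\quad -a-c
\end{array}
\]
In the last column the roots of $\ga+\Pi$ are ordered by their $\al$-coordinate, and then by their $\be$-coordinate. If $x\notin N(\be)$, then $c^\be_{xy}\ne0$ only when $y$ precedes $x$. This follows from \eqref{elinear} and the regularity of $c^\be_{xy}$ as a function on $\Sigma_\be$.

Now $dz_\ga$ is not identically zero along $\Sigma$. In the first two cases $c-a\notin N(\be)$ by Step 3. So the first case is impossible, and in the other three $\ga\in N(\be)$. There $\ga$ is long or orthogonal to $\be$, so $\be\to\ga$ is a line. It is regular by Step 2.

As $\ga\notin N(\al)$, the short root $\al$ moves along this line to $\eta=\al+\ga-\be$. Thus $\eta\notin N[\be]$, and $z_\al z_\ga/z_\be$ occurs in the expansion of $z_\eta$ at $\be$. In the table, $\eta$ is the successor of $\ga$. It follows that along $\Sigma$ the form $dz_\eta$ is a nonzero multiple of $(z_\al/z_\be)\,dz_\ga$. Hence $c^\al_{\eta\xi}\ne0$. But $\eta-\xi=-\al$, which contradicts \eqref{elinear}.
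\end{proof}

\begin{lemma}\label{ldouble}
Suppose that $\ga$ moves to $\ga+2\de$ along $\al\to\be$, and put $\eta=\ga+\de$. Then $\eta\in N(\ga)\setminus N[\al]$, and $tz_\ga$ occurs in the expansion of $z_\eta$ at $\al$. Moreover, the graph contains a conic.
\end{lemma}

\begin{proof}
The root $\ga$ is long, hence a vertex. Put $x=\al+\de$. We claim that $x$ moves by one step along the line $\al\to\ga$. The first assertion then follows from Proposition~\ref{ptransport}.

If $x=\be$, then $x\notin N(\ga)$ by hypothesis. If $x$ is a midpoint, then $\al$ is the only long root at $45^\circ$ to both $x$ and $-\de$, and again $x\notin N(\ga)$. So $x$ moves. Two steps would require $x$ to be long and $\ga-\al$ to be a short root. For $\SO_{2n+1}$ we would have $\al=a$, $\de=b$, $\ga=c-b$ with $a,b,c$ independent, and $\ga-\al$ is not a root. For $\Sp_{2n}$, the long roots not orthogonal to $\de$ lie in one plane with $\de$, which would put $\ga$ in the plane of $\al$ and $\be$. This proves the claim.

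Suppose there are no conics. Then $\eta$ is a vertex, and $\eta\notin N[\be]$ by symmetry. Along $\ga\to\eta$ the root $\al$ moves, but not to $\al+\de=\be$. So it moves by two steps, and $\al$ is long and $\be$ is short. By symmetry $\be$ is long, a contradiction.
\end{proof}

\begin{lemma}\label{lquad}
Let $\al\to\be$ be an edge with step $\de$, let $x=\al+\de$, and let $y\in N(\al)$. The monomial $z_xz_y/z_\al$ occurs in the expansion at $\al$ of some coordinate, necessarily $z_{y+\de}$, if and only if $y\notin N[\be]$ or $y=x$ is a midpoint.
\end{lemma}

\begin{proof}
For $y$ in the plane of $\al$ and $\be$ this is Lemma~\ref{lplane}. For $y\notin N[\be]$ it follows from Proposition~\ref{ptransport} and Lemma~\ref{ldouble}. In the remaining case $y$ stays, and we may assume $\ga=y+\de\in\Delta\setminus N(\al)$. Changing bases gives
\[
0=\bar c^\be_{\ga y}=\bar c^\al_{\ga y}+\bar c^\al_{\ga,y-\de}\,\bar c^\be_{y-\de,y}.
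\]
The last product can be present only if $y-\de\in N(\al)\setminus N(\be)$. Then $y-\de$ would move to $\ga$, and Lemma~\ref{ldouble} would give $y\notin N(\al)$. So $\bar c^\al_{\ga y}=0$.
\end{proof}

\section{Solution of the combinatorial problem}\label{scomb}

Give the cone $C$ over each of (I)--(V) its usual coordinates, which are eigenfunctions for a maximal torus of its linear automorphisms. For quadrics we use an equation $\sum\zeta_f\zeta_{-f}=0$, with an extra term $\zeta_0^2$ in odd dimension.

\begin{proposition}\label{pmodel}
For one of these cones $C$, the coordinates can be labelled bijectively as $\zeta_\ga$, $\ga\in\Theta$, so that
\begin{enumerate}
\item $C$ is $T$-stable when $\zeta_\ga$ is given the weight $\ga$;
\item the axis of $\zeta_\al$ lies in $C$ exactly when $\al\in\Psi$, and then the tangent space to $C$ along it is the coordinate subspace indexed by $N[\al]$.
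\end{enumerate}
If there are no conics, $C$ is of type {\rm(I)}, {\rm(II)} with $q$ even, or {\rm(III)}. Otherwise it is of type {\rm(IV)} for $\Sp_{2n}$, and of type {\rm(V)} or {\rm(II)} with $q$ odd for $\SO_{2n+1}$. In type {\rm(II)} with $p\ge1$, the torus $T$ maps onto the maximal torus of $C$.
\end{proposition}

The proof takes up this section.

\subsection{Graphs without conics}
Here $\Theta=\Psi$. We use ``non-adjacent'' only for distinct vertices. By Proposition~\ref{ptransport} and Lemma~\ref{ldouble}, the graph has the following property.
\begin{enumerate}
\item[(P)] If $y,y'$ are non-adjacent neighbours of $x$, then $y+y'-x$ is a vertex adjacent to $y$ and $y'$ and non-adjacent to $x$.
\end{enumerate}
The next lemma does not require the vertices to be roots. It is in the spirit of Maurer's characterization of matroid basis graphs \cite{Mau}.

\begin{lemma}\label{lgraph}
Let a finite connected graph on a subset of a real vector space satisfy {\rm(P)}. Then its vertices are the bijective image, under an affine map, of the weights of a minuscule representation of a simply laced semisimple group. Two vertices are adjacent exactly when their weights differ by a root.
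\end{lemma}

\begin{proof}
Call an induced $4$-cycle a \emph{square}, and fix a general linear form $\phi$.

\emph{Step 1: the two diagonals of a square have the same sum.} If not, there is a square with diagonals $\{x,x'\}$, $\{y,y'\}$ such that $\phi$ is positive on $x'-x$, on $y-y'$ and on $u=y+y'-x-x'$. Choose it with $\phi(y+y')$ maximal, and subject to this with $\phi(x'-x)+\phi(y-y')$ maximal.

By (P), $x'+u$ is adjacent to $y,y'$ and non-adjacent to $x$. Likewise $y'-u$ is adjacent to $x,x'$ and non-adjacent to $y$. The vertex $x'+u$ is adjacent to $x'$, since otherwise the square with diagonals $\{y,y'\}$, $\{x',x'+u\}$ contradicts the first maximality. It is adjacent to $y'-u$, since otherwise (P) at $x'$ makes $y'$ non-adjacent to $x'$. So $\{y,y'-u\}$ and $\{x,x'+u\}$ are the diagonals of a square. This contradicts the second maximality.

As a consequence:
\begin{enumerate}
\item[(S)] A vertex outside a square that is adjacent to two opposite corners is adjacent to all four.
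\end{enumerate}

\emph{Step 2: local reflections.} For an edge $x\to y$ with step $\de$, define $\chi$ on $N[x]$ to be $-1$ at $y$, zero on $N(x)\cap N(y)$, and $1$ elsewhere. Then $\tau(z)=z+\chi(z)\de$ is a bijection $N[x]\to N[y]$. It is an isomorphism of induced graphs. Indeed, let $z\in N(x)\setminus N[y]$. By (S), a common neighbour of $x,y$ is adjacent to $z$ exactly when it is adjacent to $z+\de$. If $z'\in N(x)\setminus N[y]$ is adjacent to $z$, then it is non-adjacent to $z+\de$ by (S), so $z'+\de$ is adjacent to $z+\de$ by (P). The converse is symmetric.

Call a function on a set of vertices \emph{additive} if it has equal sums on the two diagonals of each square in the set. Since $\tau$ carries squares to squares, $\chi$ is additive by Step 1.

\emph{Step 3: an additive function $\psi$ on $N[x]$ has a unique additive extension to the graph.} Along $x\to y$ we must continue $\psi$ to $N[y]$ by
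\[
\psi(\tau z)=\psi(z)+\chi(z)\bigl(\psi(y)-\psi(x)\bigr).
\]
The result is additive, and the reverse edge gives back $\psi$. It remains to see that continuation does not depend on the path.

Take a triangle $x,y,y'$ and compare $x\to y'$ with $x\to y\to y'$ at a further vertex $z\in N(y')$.
\begin{itemize}
\item If $z$ is adjacent to $x$ and $y$, both paths give $\psi(z)$.
\item If $z$ is adjacent to neither, both give $\psi(z+x-y')+\psi(y')-\psi(x)$, because $z+y-y'\notin N[x]$ by (S).
\item If $z$ is adjacent to $x$ only, the square with diagonal $\{y,z\}$ and corner $y'$ lies in $N(x)$ by (S), and the values agree by additivity.
\item If $z$ is adjacent to $y$ only, the same holds for the square with diagonals $\{y,z+x-y\}$ and $\{y',z+x-y'\}$.
\end{itemize}
Next take a square $x,y,x',y'$ and compare its two paths from $x$ to $x'$ at a further vertex $z\in N(x')$. By (S) there are three cases up to symmetry. If $z$ is adjacent to all corners, both paths give $\psi(z)$. If it is adjacent to $x'$ and $y$ only, both give $\psi(z+x-y)+\psi(y)-\psi(x)$. If it is adjacent to $x'$ only, both give $\psi(z+x-x')+\psi(x')-\psi(x)$, by Step 2.

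Finally, on a closed walk take a vertex $x$ with $\phi(x)$ minimal, lying between $y$ and $y'$. If these are equal or adjacent, shorten the walk. Otherwise replace $x$ by $y+y'-x$, which raises $\phi$. After finitely many steps the walk is trivial.

\emph{Step 4: the root system.} Embed the vertices in the dual $V$ of the space of additive functions. The original coordinates are additive, so the original embedding factors through a linear map on $V$. By Step 3, each $\tau$ extends to a reflection of $V$. A linear automorphism that carries $z$ to a vertex $z'$ and $N[z]$ isomorphically onto $N[z']$ does the same at each neighbour of $z$, by Step 2. So our reflections are automorphisms of the graph.

They generate a finite group $W'$ that is transitive on the vertices, and those belonging to the edges at one vertex $x$ already generate it. For distinct steps $\de,\de'$ at $x$, the Cartan integer $\langle\de',\de^\vee\rangle$ is $1$ if $x+\de$ and $x+\de'$ are adjacent, and is $0$ otherwise. Hence $W'$ is the Weyl group of a simply laced root system spanned by these steps.

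Call $-\langle x,\rho^\vee\rangle$ the level of a root $\rho$, and choose simple roots of nonnegative level. The steps at $x$ have level one. The roots of level one that involve a given simple root of level one form a single orbit under the stabilizer of $x$ \cite[Lemma~1]{ABS}. Since the steps span, all simple roots have level at most one, and all roots of level one are steps at $x$. No two of these make an obtuse angle, so there is no root of level two or more. Thus $x$ is minuscule.
\end{proof}

Let $Z$ be the minuscule variety given by the lemma. Its cone satisfies (1) and (2) of Proposition~\ref{pmodel}. It is not a projective space, by Lemma~\ref{lconn}. To see which $Z$ can occur, write $\|\theta\|$ for the sum of the absolute values of the coordinates of $\theta$. We use the following observation.
\begin{enumerate}
\item[(D)] Consider the ways of writing a vector $\theta\ne0$ as a sum of two nonzero vectors, each a sum of two letters. If $\|\theta\|\ge3$, the four letters are determined, so there are at most three ways. Otherwise $\theta=a+b$ for letters $a,b$, and each way is $(a+f)+(b-f)$ for a letter $f$.
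\end{enumerate}

\emph{Diameter two.} The minuscule varieties whose graph has diameter two are $\PP^p\times\PP^q$, the even quadrics, $\Gr(2,q)$, the spinor variety of dimension ten, and the Cayley plane. In the last two cases $\Psi$ contains $16$ distinct roots $c+\frac12\sum_{i=1}^5\pm\eps_i$, with an even number of minus signs, for some vectors $c,\eps_i$. We show that this is impossible.

Fixing the $i$-th sign gives four pairs of roots with sum $2c\pm\eps_i$. By (D), these ten vectors are sums of two letters, and they lie in an open half-space. As $\eps_i\ne\pm\eps_j$, (D) also gives $4c=a+b$ and $\{2c\pm\eps_i\}=\{a+f_i,b-f_i\}$ with distinct letters $f_i$. For each $i$, the $16$ roots thus fall into four groups of four, which contain the letters $a$, $f_i$, $b$, $-f_i$ respectively.

Two opposite pairs among the $f_i$ would give a vanishing signed sum of four $\eps_i$, and two of the roots would coincide. So there are at least four different sets $\{\pm f_i\}$. Each accounts for eight of the $32$ letters of our roots. Hence $a=\pm f_j$ and $b=\pm f_l$ for some $j,l$. Since $a+f_j$ and $b-f_l$ are nonzero, $a=f_j$ and $b=-f_l$. Then both $b-a$ and $a-b$ are among the ten vectors, a contradiction.

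\emph{Diameter at least three.} Now each step at a vertex belongs to a triple of mutually orthogonal steps. So each edge lies in an affine cube of eight distinct roots. By (D), the antipodal pairs of this cube are $\{a+f_i,b-f_i\}$, $1\le i\le4$, with distinct $f_i\notin\{-a,b\}$. Taking alternate corners gives a relation
\[
\textstyle\sum_i\pm\bigl(\frac12(a-b)+f_i\bigr)=0 .
\]
If $a=b$, the $f_i$ are linearly independent, which is impossible. So $a\ne\pm b$, and we may assume $a\ne0$.

Suppose at least three signs are equal, say to $+$. The $a$-coordinate of the relation forces exactly one minus sign, with $f_i=a$ there. Then $2a$ is a root, so $G=\Sp_{2n}$ and $b\ne0$, and the $b$-coordinate of the relation is negative. This is a contradiction. So the relation reads $f_1+f_2=f_3+f_4$, and both sides must vanish. The cube is therefore $\{a,b\}+\{\pm f,\pm g\}$, and $b\ne0$ since its roots are positive. This is a regular cube with edges of length $\sqrt2$.

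It follows that all vertices and all steps are roots of $D_n$. Triangles are equilateral, and squares are rectangles because they are inscribed in a sphere. So the root system of Lemma~\ref{lgraph} embeds isometrically in $D_n$. It is orthogonal to the barycentre of $\Psi$, which is nonzero. Its simple roots together with the lowest vertex thus form a base of an irreducible subsystem of $D_n$, which has type $A$ or $D$. We obtain $Z$ by deleting a node from this Dynkin diagram and marking its neighbours. In diameter at least three this gives $Z=\PP^p\times Q^q$ with $p\ge1$ and $q$ even. The linear independence of the base shows that $T$ maps onto the maximal torus of $C$.

\subsection{Graphs with a conic}
Fix a conic $\al\to\be$ with midpoint $\mu$ and step $\de$. Call a vertex $\ga\in N(\al)$ \emph{transverse} if $\mu\notin N(\ga)$. Then $\mu$ moves along $\al\to\ga$, so
\begin{equation}\label{erow}
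\ga+\de\in N(\ga)\setminus N[\al].
\end{equation}
Let $\ga^*$ be the far end of the edge that leaves $\ga$ with step $\de$. Since $\ga+\de$ is a root outside the plane of the conic, we have, with independent letters $a,b,f$,
\begin{align*}
\Sp_{2n}:\quad&\al=2a,\ \be=2b,&&\ga=a+f\text{ or }f-b;\\
\SO_{2n+1}:\quad&\al=a+f,\ \be=a-f,&&\ga=b+f\text{ or }b .
\end{align*}

\begin{lemma}\label{lrow}
If $\ga$ is transverse, then $\ga\notin N(\be)$, and $\ga^*$ is a transverse vertex in $N(\be)$. Any two transverse vertices in $N(\al)$ are joined by a line.
\end{lemma}

\begin{proof}
The display shows that $\mu\notin N(\ga^*)$. Also $\al\notin N(\ga^*)$. This is \eqref{erow} if $\ga\to\ga^*$ is a line. Otherwise $\ga^*=b-f$, and it follows from Proposition~\ref{ptransport}(2). So $\al$ moves along $\ga\to\ga^*$, necessarily to $\be$. This proves the first assertion.

Suppose that the transverse vertices $\ga_1,\ga_2$ are not joined by a line. Then $\ga_2$ moves along $\al\to\ga_1$, and $\eta=\ga_1+\ga_2-\al$ is a positive root. For $\SO_{2n+1}$ we have $\eta=b_1+b_2-a+\eps f$ with $\eps\in\{0,\pm1\}$. This is a root only if $b_2=-b_1$, and then it is negative.

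For $\Sp_{2n}$ the same reasoning leaves only $\ga_i=a+f_i$ and $\eta=f_1+f_2$. Then $\eta$ is a vertex joined to both $\ga_i$. Follow $b+f_2\in N(\ga_2)$ along $\ga_2\to\eta\to\ga_1\to\al$. On the first and third edges it stays, since adding the step does not give a root. On the second it stays because $\mu\notin N(\ga_1)$. So $\ga_2+\de\in N(\al)$, contrary to \eqref{erow}.
\end{proof}

\emph{The symplectic case.} Here every vertex in $N(2a)$ is transverse, and its edge with step $\de$ is a line. Let $\FF$ consist of $a$ and the letters $c$ such that $a+c$ is a midpoint in $N(2a)$. For $c\in\FF\setminus\{a,b\}$, the midpoint $a+c$ moves along $2a\to2b$ to $b+c$. This is not a vertex, or else $a+c$ would be one. So any two of the roots $2c$, $c\in\FF$, are joined by a conic.

Write the vertices in $N(2a)$ as $\rho_1+a,\dots,\rho_q+a$. Lemma~\ref{lrow} and transport along $2c\to\rho_l+c$ give, for all $c\in\FF$,
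\begin{align*}
N[2c]&=(c+\FF)\cup\{\rho_1+c,\dots,\rho_q+c\},\\
N[\rho_l+c]&=(\rho_l+\FF)\cup\{2c,\rho_1+c,\dots,\rho_q+c\}.
\end{align*}
The roots $\rho_l+c$ are distinct, because $\rho_l+c\notin N(2c')$ for $c'\ne c$. By connectedness there are no other vertices. This is type (IV), where $x_c,y_0,y_l$ have the weights $c,0,\rho_l$.

\emph{The orthogonal case.} Here $\mu=a$ is the only midpoint in $N(\al)$. The vertices in $N(\al)$ that are not transverse are those of the form $a+g$, and each is joined to $a-g$ by a conic. Let $\FF$ consist of these letters $g$ and of $\pm f$.

For $g\in\FF\setminus\{\pm f\}$, the root $\al$ stays along $a+g\to a-g$, since $a+f-g$ is not a root. So $\FF=-\FF$. In the same way $a+g$ stays along $\al\to\be$, and along $\al\to a+h$ for $h\in\FF\setminus\{\pm f,\pm g\}$. Thus $a+g$ and $a+h$ are joined by a line for all $g\ne\pm h$ in $\FF$, and every $a+g$ gives the same set $\FF$.

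Suppose $\FF=\{\pm f\}$. Let $\ga_0=\al$, let $\ga_0^*=\be$, and let $\ga_1,\ga_2,\dots$ be the transverse vertices. By Lemma~\ref{lrow} and transport, $N[\ga_l]$ consists of $\ga_l+\de$ and all the $\ga_j$. Similarly $N[\ga_l^*]$ consists of $\ga_l^*-\de$ and all the $\ga_j^*$. By \eqref{erow}, the $\ga_l$ lie in different $\de$-strings. This is type (V), with a summand $\OO(2)$ or $\OO(1)$ for each conic or line $\ga_l\to\ga_l^*$.

Suppose finally that there is a letter $g\in\FF\setminus\{\pm f\}$, and let $\ga$ be transverse at $\al$. By Lemma~\ref{lrow}, $\ga$ does not lie in both $N(a+g)$ and $N(a-g)$; say $\ga\notin N(a+g)$. It then moves along $\al\to a+g$ to $\ga+g-f$. If $\ga$ is short, this forces $\ga=-g$. That root lies in the plane of the conic through $a-g$, so it is not in $N(a-g)$ either, and it would have to move to the non-root $-2g-f$. Hence $\ga=b+f$, and $b\ne\pm g$ because $b+g$ is a root.

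So no transverse vertex is short. Applying this to $\ga^*$ shows that $\ga\to\ga^*$ is a conic with midpoint $b$. Since $g$ was arbitrary, $b\notin\FF$. For $h\in\FF\setminus\{f\}$ the root $b+f$ does not have the form of an element of $N(a+h)$. Transport along the lines in $a+\FF$ therefore gives $b+h\in N(a+h)$ for all $h\in\FF$. Let $\mathcal B$ consist of $a$ and these letters $b$. One more transport, along $a+h\to b+h$, gives
\[
N[b+h]=(\mathcal B+h)\cup\{b\}\cup\bigl(b+(\FF\setminus\{-h\})\bigr)\qquad(b\in\mathcal B,\ h\in\FF).
\]
This is type (II) with $q=|\FF|-1$. The set $\mathcal B$ contains no two opposite letters, since the roots in $\mathcal B+\FF$ are positive. So $T$ maps onto the maximal torus of $C$. Proposition~\ref{pmodel} is proved.\qed

\section{Completion of proof}\label{sproof}

Let $C\subset\A^\Theta\subset\A^\Delta$ be the cone of Proposition~\ref{pmodel}, and $Z$ its base. We prove that $Y\cong C$, and then rule out type (III) for the symplectic group.

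\subsection{Hilbert series}

\begin{lemma}\label{lchar}
For every weight $\theta$ we have $\dim R_\theta=\dim k[C]_\theta$.
\end{lemma}

\begin{proof}
Write the two characters as $K_Y/D$ and $K_C/D$, where $D=\prod_{\ga\in\Delta}(1-e^\ga)$. The Laurent polynomials $K_Y,K_C$ are the alternating characters of equivariant free resolutions. Restrict these resolutions to a nonzero point of $L_\al$. On its stabilizer $\ker\al$, both $K_Y$ and $K_C$ become $0$ if $\al\notin\Psi$, and $\prod_{\ga\in\Delta\setminus N[\al]}(1-e^\ga)$ if $\al\in\Psi$. So each $1-e^\al$ divides $K_Y-K_C$. These factors are pairwise coprime, so the two characters differ by a Laurent polynomial.

Specialize by a general one-parameter subgroup that is positive on $\Delta$. Both $Y$ and $C$ have rational singularities, the latter being a cone over a flag variety or a normal toric variety. The Hilbert series of a positively graded ring of positive dimension with rational singularities has negative degree \cite{Fl,Wa}. A polynomial that is the difference of two such series is zero.
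\end{proof}

\subsection{Leading forms}
Choose a vertex $\al$ as follows: an end of a conic if there is one, otherwise a long vertex if there is one, and otherwise any vertex. Then $|\langle\ga,\al^\vee\rangle|\le1$ for all $\ga\in\Theta\setminus\{\al\}$.

Give the monomial $z_\al^{-m}z_{\xi_1}\cdots z_{\xi_r}$, where $\xi_i\in N(\al)$, the \emph{degree} $r-m$ and the \emph{order} $r$. If its weight is $\theta$, then
\begin{equation}\label{edeg}
r\ge2m+\langle\theta,\al^\vee\rangle .
\end{equation}
So in each weight there are only finitely many monomials of bounded degree. The \emph{leading form} of an eigenfunction is the part of its expansion at $\al$ whose bidegree (degree, order) is lexicographically least. Let $\bar z_\ga$ be the leading form of $z_\ga$, and let $A$ be the algebra generated by the $\bar z_\ga$, $\ga\in\Theta$. Each nonzero element of $A$ that is homogeneous for weight and bidegree is a leading form. Hence
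\begin{equation}\label{ebound}
\dim A_\theta\le\dim R_\theta=\dim k[C]_\theta .
\end{equation}

\begin{lemma}\label{llead}
After the $z_\ga$ are multiplied by suitable nonzero scalars, $\zeta_\ga\mapsto\bar z_\ga$ defines an isomorphism $k[C]\to A$.
\end{lemma}

\begin{proof}
Let $\ga\in\Theta\setminus N[\al]$. On $C$ we have $\zeta_\ga=P_\ga/\zeta_\al^{r-1}$, where $P_\ga$ is a form of degree $r=2$ or $3$ in the $\zeta_\xi$, $\xi\in N(\al)$. We must obtain the same formulas for the $\bar z_\ga$.

By \eqref{edeg} and \eqref{elinear}, all terms of $z_\ga$ have degree at least one, and those of degree one have order at least two. By inspection of the five types, the monomials of the quadratic forms $P_\ga$ are exactly those described in Lemma~\ref{lquad}. So if $P_\ga$ is quadratic, $\bar z_\ga$ has the same monomials as $P_\ga/\zeta_\al$. If $P_\ga$ is cubic, $z_\ga$ has no term of bidegree $(1,2)$.

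In types (I) and (IV) every $P_\ga$ is a quadratic monomial, and we are done.

In type (V) the quadratic $P_\ga$ are monomials. With $\al=a+f$, the cubic ones belong to the ends $\ga=b-f$ of the other conics. Look at the $a$-coordinate of the weight of a term of degree one in $z_{b-f}$: it shows that exactly one factor is transverse. By \eqref{erow} the term must then be $z_{b+f}z_a^2/z_\al^2$. It does occur, by Proposition~\ref{ptransport}.

In type (II), write the coordinates as $z_{i,g}$ according to the two factors, with $z_\al=z_{0,f}$. The quadratic $P_\ga$ are monomials, except for that of $z_{0,-f}$, which is normalized by rescaling its variables. The cubic ones belong to the $z_{i,-f}$ with $i\ne0$. Take $g\ne0,\pm f$. By the last sentence of Proposition~\ref{pmodel}, the weight space of $k[C]$ containing $\zeta_{0,g}\zeta_{i,-f}$ has dimension one. By Lemma~\ref{lchar}, $z_{0,g}z_{i,-f}$ is then a nonzero multiple of $z_{i,g}z_{0,-f}$ in $R$. This gives the required formula for $\bar z_{i,-f}$.

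In type (III), number the Pl\"ucker coordinates so that $z_\al=z_{1q}$. After scaling,
\[
\bar z_{ij}=(z_{1j}z_{iq}-c_{ij}z_{1i}z_{jq})/z_{1q},\qquad c_{ij}\ne0,\quad 1<i<j<q .
\]
Choose a term order that selects the first terms. Then the standard monomials in the $\bar z_{ij}$, $1\le i<j\le q$, have distinct initial terms. By \eqref{ebound} they are a basis of $A$. So $z_{1i}\bar z_{jl}$, $z_{1j}\bar z_{il}$ and $z_{1l}\bar z_{ij}$ are linearly dependent for $1<i<j<l<q$. This means $c_{il}=c_{ij}c_{jl}$, and rescaling makes all $c_{ij}$ equal to $1$.
\end{proof}

\subsection{Rigidity}
Let $S=k[\zeta_\ga:\ga\in\Theta]$, and give $\zeta_\ga$ the bidegree of $\bar z_\ga$. The first component of the bidegree is the usual degree. Let $J$ be the ideal of $C$, and $I$ the kernel of the map $S\to R$, $\zeta_\ga\mapsto z_\ga$. By Lemma~\ref{llead}, the lowest bihomogeneous part of any element of $I$ lies in $J$. By Lemma~\ref{lchar}, it follows that these lowest parts span $J$ and that $S/I=R$.

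\begin{lemma}\label{lrigid}
Every homomorphism of $S$-modules $J\to S/J$ of degree $m\ge0$ is induced by a derivation of $S$.
\end{lemma}

\begin{proof}
Since $C$ is normal, the quotient of $\mathrm{Hom}(J,S/J)$ by the derivations embeds in $H^1$ of the tangent bundle of $C\setminus0$ \cite{Sch}. The part of degree $m$ of the latter vanishes if $H^1(Z,\OO(m))=H^1(Z,T_Z(m))=0$. In types (I)--(III) this holds by Bott's theorem.

For a scroll $\pi:\PP(\mathcal E)\to\PP^s$, the sheaf $\OO(m)$ has no higher cohomology. The relative tangent and Euler sequences reduce the claim to the vanishing of $H^1$ on $\PP^s$ of $T_{\PP^s}\otimes\mathrm{Sym}^m\mathcal E$ and of $\mathcal E^\vee\otimes\mathrm{Sym}^{m+1}\mathcal E$. The first is a sum of nonnegative twists of $T_{\PP^s}$. The second is a sum of line bundles of degree at least $-1$.
\end{proof}

Choose generators $g_i$ of $J$ that are homogeneous for weight and bidegree. Choose $g_i+r_i\in I$ of the same weight, with $r_i$ of higher bidegree. If not all $r_i$ vanish, let $e$ be the least amount by which the bidegree of a term of some $r_i$ exceeds that of $g_i$. Let $r_i^e$ be the part of $r_i$ with this excess.

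For a homogeneous relation $\sum h_ig_i=0$ we have $\sum h_ir_i\in I$, and so $\sum h_ir_i^e\in J$. Thus $g_i\mapsto r_i^e$ is a homomorphism $J\to S/J$ of nonnegative degree. By Lemma~\ref{lrigid} it comes from a derivation $\partial$, which we may take of weight zero and bidegree $e$. The substitution $\zeta_\ga\mapsto\zeta_\ga-\partial\zeta_\ga$ is unipotent on each weight space, so it is an automorphism of $S$. Apply it to $I$; then $r_i^e\in J$. Subtracting multiples of the $g_j+r_j$ now removes $r_i^e$, and $e$ increases.

The weight spaces are finite dimensional, so eventually all $r_i$ vanish. Then $J\subset I$, and $I=J$ by Lemma~\ref{lchar}. Hence $Y\cong C$, equivariantly for $T$.

\subsection{Grassmannians do not occur for the symplectic group}
Suppose $G=\Sp_{2n}$ and $Z=\Gr(2,q)$ with $q\ge5$. Let $\al_{ij}$ be the weights of the Pl\"ucker coordinates. For $i\le5$, let $\theta_i$ be the weight of the Pl\"ucker relation on $\{1,\dots,5\}\setminus\{i\}$. We first show that $\|\theta_i\|=4$ for some $i$.

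Otherwise all $\|\theta_i\|=2$. By (D), after renumbering,
\[
(\al_{12},\al_{13},\al_{23})=(a+f,a+g,a+h),\qquad(\al_{34},\al_{24},\al_{14})=(b-f,b-g,b-h).
\]
Put $s=\theta_4-a$ and $u=\al_{45}+a$. As $x$ runs through the distinct letters $f,g,h,-a$, the vector $s-x$ runs through $\al_{35},\al_{25},\al_{15},\theta_4$. The vector $u+x$ runs through $\theta_3,\theta_2,\theta_1,\al_{45}$. All of these have norm two. A vector of norm three is shortened by at most three letters, so $s$ and $u$ are letters. The identity $\theta_3=\al_{14}+\al_{25}$ reads $f+g+h+u-b-s=0$, and these six letters must cancel in pairs. But none of $-u,b,s$ is among $f,g,h$, since the vectors listed are nonzero. So $f,g,h$ would have to cancel among themselves, which is impossible.

Fix $\theta=\theta_i$ of norm four. By (D), the only quadratic monomials of weight $\theta$ on $\A^\Delta$ are the three in the Pl\"ucker relation. As $Y\cong C$, the quadratic parts of the equations of $Y$ of weight $\theta$ span a line, generated by a quadric with three terms.

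On the other hand, $X_w$ is the scheme-theoretic intersection of $G/B$ with a Schubert variety for $\mathrm{SL}_{2n}$ \cite[\S6.1]{LR}. The ideal of the latter is generated by minors of corner submatrices \cite{Fu}. Pass to Schur complements at $e^v$. Then the ideal of $Y$ is locally generated by minors of matrices whose entries are eigenfunctions that vanish at $0$, with weights of norm at most two.

A minor of size one does not have weight $\theta$, and its linear part involves no $z_\ga$ with $\ga\in\Theta$. So its multiples contribute nothing to our quadric. Minors of size three or more have no quadratic part. The quadratic part of a minor of size two has at most two terms, so in weight $\theta$ it is zero. This is a contradiction.

We have proved assertions (1) and (2) of Theorem~\ref{tmain}. Its last sentence is proved in the next section.

\section{Interpretations}\label{sint}

Here we interpret the five families by incidence conditions, which shows that they all occur. Let $E_1\subset\dots\subset E_n$ be the isotropic flag fixed by $B$. A closed $B$-stable subset of a $G/P$ is a union of Schubert varieties. So it suffices to find such a subset with an open part isomorphic to the product of $C$ and an affine space. Comparing tangent cones then identifies $C$ with a generic singularity.

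Type (I) occurs in ordinary Grassmannians, whose Schubert varieties are also Schubert varieties for $G$. Type (III) is the cone of skew-symmetric matrices of rank at most two. It occurs in the spinor variety of $\SO_{2q}$, which has the same Schubert varieties as the maximal orthogonal Grassmannian of $\SO_{2q-1}$. These cases and the next example are in the setting of Brion and Polo \cite{BP}.

\begin{example}[Type (IV)]
In the symplectic Grassmannian of \cite{GR}, with $n=p+q+1$, impose $\dim V\cap E_{p+1}\ge p$. Near $E_n$, the subspace $V$ is the graph of a symmetric matrix. The condition says that its first $p+1$ columns have rank at most one. Their entries are then $x_ix_jy_0$ and $x_jy_l$, and the remaining entries are free.
\end{example}

\begin{example}[Type (II)]
Put $E=E_{p+1}$, and consider the isotropic subspaces $V$ of dimension $p+1$ with
\begin{equation}\label{econd}
V\subset E^\perp,\qquad\dim V\cap E\ge p .
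\end{equation}
For $\SO_{2n+1}$, those near $E$ are the graphs of the maps $E\to E^\perp/E$ of rank at most one with isotropic image. This gives all odd $q$.

For even $q$, let $G$ be either group, with $q=2(n-p-2)$. Write $E_n=E\oplus U$ with $U$ a coordinate subspace, and let $U^*$ be the dual coordinate subspace. Consider isotropic flags $V\subset V'$ with $\dim V'=n$ that satisfy \eqref{econd} and $\dim V'\cap E_n\ge p+1$.

Near $(E,E\oplus U^*)$, the space $V'$ is a graph over $E\oplus U^*$. The last condition says that its part over $E$ is the graph of a map $\psi:E\to U$. The subspace $V\subset V'$ lies over the graph of a map $\phi:E\to U^*$. Conditions \eqref{econd} become $\psi^t\phi=0$ and $\operatorname{rank}(\phi,\psi)\le1$, and the remaining coordinates are free. This is the cone over $\PP^p\times Q^q$, where $Q^q$ is given by the natural quadratic form on $U^*\oplus U$.
\end{example}

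\begin{example}[Type (V)]
Let $G=\SO_{2n+1}$ with $n=p+q+1$, and put $E=E_{n-1}$. Consider the isotropic subspaces $V$ of dimension $n-1$ with
\[
V\subset E_p^\perp,\qquad\dim V\cap E_n\ge n-2 .
\]
Near $E$, such a $V$ is the graph of $(x_+,x_0,x_-,M):E\to k^3\oplus E^*$. Here $E_n/E$ is the $x_+$-axis, and isotropy means $M(e)(e)+x_+(e)x_-(e)+x_0(e)^2=0$.

The second condition says that $(x_0,x_-,M)$ has rank at most one. Equivalently, $x_0$ and $x_-$ are proportional and $M(e)=-x_-(e)x_+-x_0(e)x_0$. The first condition says that every $M(e)$ vanishes on $E_p$. In a basis of $E$ adapted to the flag, the two conditions together say that
\[
\begin{pmatrix}
x_{0,1}&\cdots&x_{0,p+q}&-x_{+,1}&\cdots&-x_{+,p}\\
x_{-,1}&\cdots&x_{-,p+q}&x_{0,1}&\cdots&x_{0,p}
\end{pmatrix}
\]
has rank at most one. These are the equations of the scroll (V), and the last $q$ coordinates of $x_+$ are free.
\end{example}

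This completes the proof of Theorem~\ref{tmain}.

\end{document}
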